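\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Thouless criterion and finite-size scattering formulation \\ for disordered insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cc}{{\bf c}}
\newcommand{\tm}{{\bf t}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ETh}{E_{\mbox{\rm\tiny Th}}}

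\begin{document}

\maketitle

\begin{abstract}
The Fermi level of a lattice Hamiltonian with independent random potentials is shown to lie in a mobility gap if and only if, on a single length scale, the Thouless energy is small compared to the level spacing. The threshold depends only on the dimension. At mobility edges and topological transitions, the mean Thouless number therefore exceeds a universal constant on all scales. In even dimension, a single sample on the scale at which the criterion holds determines the strong invariant of the infinite system with high probability, through its reflection matrix.
\end{abstract}

\section{Introduction}

A wave sent onto an insulator comes back, and the reflection matrix retains the topology of the bulk \cite{BGO,FHA}. Schulz-Baldes and Toniolo \cite{ST} made this a theorem in every even dimension, for half-space samples that have a bulk spectral gap and are nearly periodic along the boundary. Strongly disordered insulators have only a mobility gap, however, and the samples that are measured or simulated are finite. Two questions then arise. How can a finite sample reveal that the infinite system is an insulator? And does such a sample already carry the right invariant? The accepted answer to the first question is due to Thouless \cite{ET,Tho} and underlies the scaling theory of localization \cite{AALR}: states are localized as soon as the inverse of the time needed to cross a sample drops well below its level spacing. The present work proves this criterion and answers the second question on the same length scale.

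\vspace{.2cm}

The Thouless energy $\ETh$ used here is the largest current that a normalized solution of the Schr\"odinger equation at energy $\mu$ can carry across a cubic shell of thickness $\ell$. It is also the largest sensitivity of a level at $\mu$ to a twist of the boundary conditions, and the inverse of the shortest dwell time of a perfectly transmitted wave. For $L$ orbitals per site and potentials with probability density $\rho$, the Thouless number is
\begin{equation}
\label{eq-gDef}
g_\ell\;=\;\frac{\ETh}{\Delta}\;,
\qquad
\Delta\;=\;\frac{1}{L\,\|\rho\|_\infty\,\ell^{\,d}}\;,
\end{equation}
where $\Delta$ is Wegner's lower bound on the mean level spacing in a cube of side $\ell$. Full definitions follow in Sections~\ref{sec-Model} and \ref{sec-ETh}.

\begin{theo}
\label{theo-Thouless}
Let $d\geq 1$ and $0<s\leq 1$. There is an $\epsilon>0$ depending only on $d$ and $s$ such that, for every random Hamiltonian $H=H_0+V$ on $\ZM^d$ as in {\rm Section~\ref{sec-Model}} and every $\mu\in\RM$, the following are equivalent:

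\vspace{.1cm}

\noindent {\rm (i)} $\EM(g_\ell^s)\leq\epsilon$ for one $\ell\geq 2$.

\vspace{.1cm}

\noindent {\rm (ii)} $\mu$ lies in a mobility gap, in the sense of the Aizenman-Molchanov bound \eqref{eq-AM}.

\vspace{.1cm}

\noindent {\rm (iii)} $\EM(g_\ell)$ decays exponentially in $\ell$.
\end{theo}

The proof occupies Section~\ref{sec-Criterion}. It also shows that under (i) stationary waves are damped over a length of at most $\ell$ (Theorem~\ref{theo-Decay}). The essential point is that $\epsilon$ is independent of $\ell$, as well as of $L$, $H_0$ and $\rho$. At every energy outside of the mobility gaps one thus has
$$
\EM(g_\ell^s)\;>\;\epsilon\qquad\mbox{for all }\ell\geq 2\;.
$$
This applies to every mobility edge. As strong invariants are constant across a mobility gap \cite{BES,PS}, it also applies to some energy between any two Fermi levels with different invariants. Scaling theory predicts that $g_\ell$ remains of order one at such critical energies, so that only the value of the constant should be open to improvement. This upper bound is not proved here, and no attempt is made to obtain a realistic value of $\epsilon$.

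\vspace{.2cm}

Finite-volume criteria for localization have a long history, both in multiscale analysis \cite{FS,DK,GK} and in the fractional moment method \cite{AM,ASFH,AENSS}. They require the Green function across a box to be smaller than a negative power of its size, and so they are not scale invariant. The power arises because cutting off a solution costs an energy on the scale of the hopping, which is then multiplied by a resolvent of size $\Delta^{-1}$. Two steps remove this loss. The first is the observation that $\ETh$ is, by duality, the cost of the best possible cut-off. The second is to repair the bad regions of a sample one block at a time, using the resampling procedure of Moser and Tardos \cite{MT}, with a dimensionless price for each block. In dimension one, a Thouless conductance defined by periodic approximants was compared to the Landauer conductance and linked to absolutely continuous spectrum by Bruneau, Jak\v{s}i\'c, Last and Pillet \cite{BJLP,BJLP2}. For the real planar Anderson model with uniform potentials, the recent preprint \cite{OAI} passes from the asymptotic vanishing of a scattering energy to fractional moment bounds, by constructions specific to that model.

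\vspace{.2cm}

The second result is about the strong invariant $\Ch_d(P)$ of the Fermi projection $P=\chi(H\leq\mu)$. Let $H^{[n]}$ be obtained by cutting a cube of side $n\ell$ out of the potential and repeating it periodically, and let $P^{[n]}$ be its Fermi projection. For translation invariant $H_0$, the Bloch fibers of $H^{[n]}$ describe one finite sample with twisted boundary conditions.

\begin{theo}
\label{theo-Invariant}
Let $d$ be even, $0<s\leq 1$ and $\delta>0$. There are $\epsilon=\epsilon(d,s,\delta)>0$ and $\beta=\beta(d)>0$ with the following property. If $\EM(g_\ell^s)\leq\epsilon$ and $n\geq 3$, then with probability at least $1-\delta\exp(-n^\beta)$ the Fermi level lies in a spectral gap of $H^{[n]}$ and
$$
\Ch_d(P)\;=\;\Ch_d(P^{[n]})\;.
$$
If $H_0$ is translation invariant with invertible hopping in the $d$th direction, then on the same event
$$
\Ch_d(P)\;=\;-\,\Ch_{d-1}(R^{[n]})\;,
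$$
where $R^{[n]}$ is the reflection matrix near $\mu$ of the half-space restriction of $H^{[n]}$, as defined in {\rm \cite{ST}}.
\end{theo}

Theorem~\ref{theo-Invariant} is proved in Section~\ref{sec-Periodic}. It justifies the use of twisted boundary conditions \cite{NTW}, on which the algorithm of Fulga, Hassler and Akhmerov \cite{FHA} relies, already for a sample of side $3\ell$. Other finite-volume approximations of invariants in a mobility gap are studied in \cite{Pro,Sto}. There localization is an assumption, while here it is a conclusion and the sample size is a fixed multiple of $\ell$. Section~\ref{sec-Scat} also compares $g_\ell$ with the Landauer conductance. For Cauchy distributed potentials, the conductance with ideal wires is shown to obey a scale-independent criterion itself (Theorem~\ref{theo-Landauer}). For general densities this last point is left open.

\vspace{.2cm}

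\noindent {\bf Notations:} Distances in $\ZM^d$ are taken in the maximum norm. For $D\subset\ZM^d$, let $\chi_D$ be the projection onto the space $\Hh_D$ of square summable functions $D\to\CM^L$, and set $\|\psi\|_D=\|\chi_D\psi\|$. The restriction of $H$ to $\Hh_D$ is $H_D$, with resolvent $G^z_D=(H_D-z)^{-1}$. The index $z$ is dropped for $z=\mu$ and the index $D$ for $D=\ZM^d$. Schatten norms are written $\|\cdot\|_p$. In Sections~\ref{sec-Cutoff} and \ref{sec-Decay} the constants $C$ depend only on $d$. Elsewhere $C,c>0$ may depend on the model unless stated otherwise. Chern numbers are normalized as in \cite{PS,ST}.

\section{Thouless criterion for a mobility gap}
\label{sec-Criterion}

\subsection{Description of the model and its mobility gaps}
\label{sec-Model}

The Hamiltonian $H=H_0+V$ acts on $\Hh_{\ZM^d}$. The selfadjoint operator $H_0$ has matrix elements $H_0(x,y)=0$ for $|x-y|>1$ and commutes with the translations, or with the magnetic translations of a constant field. Every periodic operator of finite range takes this form once the unit cell is enlarged. The potential is
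$$
V(x)\;=\;\sum_j\omega_{x,j}\,p_j\;,
$$
where the $p_j$ are mutually orthogonal projections on $\CM^L$ with sum $\one$. The $\omega_{x,j}$ are independent and have a common bounded density $\rho$ of compact support. This covers the three Wigner-Dyson classes. Setting $\varrho=L\|\rho\|_\infty$, the Wegner estimate \cite{Weg} for a finite set $D$ reads
\begin{equation}
\label{eq-Wegner}
\PM\big(\|G^z_D\|>t\big)\;\leq\;\frac{4\pi\varrho\,|D|}{t}\;,
\qquad z\in\CM\;.
\end{equation}
For non-real $z$ the same bound holds for $\chi_DG^z\chi_D$, even conditionally on the potential outside of $D$. Both statements are contained in Lemma~\ref{lem-Wegner} in Appendix~\ref{app-Average}.

\begin{defini}
The energy $\mu$ lies in a mobility gap if, for all non-real $z$ in some complex neighborhood of $\mu$,
\begin{equation}
\label{eq-AM}
\EM\,\|G^z(x,y)\|^{\frac14}\;\leq\;C\,e^{-c|x-y|}\;.
\end{equation}
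\end{defini}

By the Wegner estimate and H\"older's inequality, any other exponent in $(0,1)$ leads to the same notion. The bound \eqref{eq-AM} implies exponential and dynamical localization near $\mu$ \cite{AM,Aiz}, and also \cite{AG}
\begin{equation}
\label{eq-PDecay}
\EM\,\|P(x,y)\|\;\leq\;C\,e^{-c|x-y|}\;.
\end{equation}

\subsection{Thouless energy of a shell}
\label{sec-ETh}

Fix $\ell\geq 2$. For $a\in\ZM^d$ and $n\geq 0$, blocks, cubes and shells are defined by
$$
B_a\,=\,\ell a+\{0,\ldots,\ell-1\}^d\;,
\qquad
Q_n(a)\,=\,\bigcup_{|b-a|\leq n}B_b\;,
\qquad
S_a\,=\,Q_1(a)\setminus B_a\;.
$$
The interior of a finite set $D$ is $D^\circ=\{x\in D:\dist(x,D^c)>1\}$, and $\partial D=D\setminus D^\circ$. A {\it solution in $D$} is a vector $\psi\in\Hh_D$ such that $(H_D-\mu)\psi$ vanishes on $D^\circ$. No boundary condition is imposed, so a solution in $D$ restricts to a solution in every subset. The boundary of $S=S_a$ consists of an inner layer $I$ and an outer layer $O$, at distance $1$ and $\ell$ from $B_a$. Let $\theta$ be the indicator function of $B_a^+=B_a\cup I$. The outward current operator
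$$
J\;=\;\imath\,[\theta,H_0]
$$
is selfadjoint and satisfies $J=\chi_SJ\chi_S$.

\begin{defini}
Let $\Pi$ be the orthogonal projection onto the space of solutions in $S$. The Thouless energy of $S$ at $\mu$ is
$$
\ETh(S)\;=\;\|\Pi J\,\Pi\|\;=\;\max\big\{|\langle\psi,J\psi\rangle|\;:\;\psi\mbox{ solution in }S\,,\;\|\psi\|=1\big\}\;.
$$
\end{defini}

It depends only on the potential in $S^\circ$, and its law does not depend on $a$. The Thouless number $g_\ell(S)$ is then given by \eqref{eq-gDef}. The current of a solution is conserved: $\langle\psi,J\psi\rangle$ does not change if $\theta$ is modified on $S^\circ$.

\vspace{.2cm}

To make contact with \cite{ET}, let $W$ be a selfadjoint operator on $\Hh_{I\cup O}$. It is a boundary condition which may join the two layers to form a ring, and its twist by an angle $\varphi$ is described by $e^{\imath\varphi\theta}H_Se^{-\imath\varphi\theta}+W$. The derivative of this family at $\varphi=0$ is $J$, and the eigenvectors of $H_S+W$ for the eigenvalue $\mu$ are solutions. Conversely, a solution with non-vanishing current is such an eigenvector for some $W$, because it does not vanish on $I\cup O$ and $\langle\psi,(H_S-\mu)\psi\rangle$ is real. Hence $\ETh$ is the largest slope $|dE/d\varphi|$ of a level at $\mu$ among all boundary conditions.

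\subsection{Optimal cut-off and exchange of a block}
\label{sec-Cutoff}

\begin{lemma}
\label{lem-Cutoff}
Let $\psi$ be a solution in $Q_1(a)$. There is a vector $\widetilde\psi$, supported in $Q_1(a)^\circ$ and equal to $\psi$ on $B_a$, such that
$$
\|(H-\mu)\widetilde\psi\|\;\leq\;\ETh(S_a)\,\|\psi\|_{S_a}\;.
$$
In particular,
\begin{equation}
\label{eq-OneBlock}
\|\psi\|_{B_a}\;\leq\;\ETh(S_a)\,\|G_{Q_1(a)}\|\,\|\psi\|_{S_a}\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} As $B_a^+\subset Q_1(a)^\circ$, one has $(H-\mu)\theta\psi=\imath J\psi\in\Hh_S$. The solutions in $S$ form the kernel of $\chi_{S^\circ}(H_S-\mu)$. Their orthogonal complement in $\Hh_S$ is therefore the range of $(H-\mu)\chi_{S^\circ}$, and
$$
\imath J\psi\;=\;\imath\,\Pi J\psi\,+\,(H-\mu)u
$$
for some $u$ supported in $S^\circ$. Set $\widetilde\psi=\theta\psi-u$. Because $\chi_S\psi$ is a solution in $S$, one obtains $(H-\mu)\widetilde\psi=\imath\,\Pi J\,\Pi\chi_S\psi$. This is the first claim, and \eqref{eq-OneBlock} follows from $\widetilde\psi=G_{Q_1(a)}(H-\mu)\widetilde\psi$.
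\hfill $\Box$

\vspace{.2cm}

The next lemma bounds the effect of an arbitrary change of the potential in one block. In the bound, $\ETh$ takes the place of the norm of the perturbation.

\begin{lemma}
\label{lem-Exchange}
Let $Q\supset Q_1(a)$ be a cube, and let $G_Q$ and $G'_Q$ be the resolvents for two potentials which differ only in $B_a$. For $f$ supported in $\partial Q$, the solutions $\psi=G_Qf$ and $\psi'=G'_Qf$ satisfy
$$
\|\psi-\psi'\|\;\leq\;\ETh(S_a)\,\big(\|G_Q\|+\|G'_Q\|\big)\,\|\psi'\|_{S_a}\;.
$$
\end{lemma}

\noindent {\bf Proof.} Let $\widetilde\psi$ be the cut-off of $\psi'$ given by Lemma~\ref{lem-Cutoff} and set $v=(H'_Q-\mu)\widetilde\psi$. The vector $\psi'-\widetilde\psi$ vanishes on $B_a$, so $H_Q$ and $H'_Q$ act on it in the same way. Thus $(H_Q-\mu)(\psi'-\widetilde\psi)=f-v$, which gives $\psi-\psi'=(G_Q-G'_Q)v$.
\hfill $\Box$

\subsection{Decay of solutions in large cubes}
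\label{sec-Decay}

A cube $Q_n(a)$ is called {\it $\gamma$-good} if every solution $\psi$ in it satisfies
$$
\|\psi\|_{B_a}\;\leq\;e^{-\gamma n}\max_{|b-a|\leq n}\|\psi\|_{B_b}\;.
$$
This property depends only on the potential in the cube. Let $p(n,\gamma)$ be the probability that it fails.

\begin{theo}
\label{theo-Decay}
Let $0<s\leq 1$, $\delta>0$ and $\alpha=\frac12(d+9)^{-2}$. There is an $\epsilon=\epsilon(d,s,\delta)>0$ such that $\EM(g_\ell^s)\leq\epsilon$ implies
$$
p(n,d)\;\leq\;\delta\,\exp(-n^\alpha)\qquad\mbox{for all }n\geq 1\;.
$$
\end{theo}

The proof is an induction on scales. In the usual multiscale analysis, a bad cube is crossed by means of the geometric resolvent identity. That costs a factor $\|H_0\|\Delta^{-1}$, which grows with $\ell$. The following induction step does not involve $\|H_0\|$ at all.

\begin{proposi}
\label{prop-Step}
Suppose $\EM(g_\ell^s)\leq 1$ and set $\zeta=(d+9)^{-1}$. There is an $n_*=n_*(d,s)$ such that for $n\geq n_*$, $N=n^{d+9}$ and $1\leq\gamma\leq 4d$,
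$$
p(n,\gamma)\,\leq\,\exp(-n^\zeta)
\qquad\Longrightarrow\qquad
p\big(N,\gamma-\tfrac1n\big)\,\leq\,\exp(-N^\zeta)\;.
$$
\end{proposi}

\noindent {\bf Proof.} Write $Q_r=Q_r(0)$ and let $\Cc$ be the set of cubes $Q_n(b)$ contained in $Q_N$. Below $n$ is taken large, depending only on $d$ and $s$.

\vspace{.1cm}

{\it Step 1: Resampling.} Let $\omega_1,\omega_2,\ldots$ be independent copies of the configuration $\omega$. For a sequence $\cc=(C_1,\ldots,C_k)$ in $\Cc$, let $\omega^\cc$ be obtained from $\omega$ by overwriting it with $\omega_j$ on $C_j$, successively for $j=1,\ldots,k$. Starting from the empty sequence, append to $\cc$ the first cube in $\Cc$ that is not $\gamma$-good for $\omega^\cc$, and repeat this as long as there is one.

For a fixed sequence, the event that $C_j$ is bad for $\omega^{(C_1,\ldots,C_{j-1})}$ depends only on the variables that are erased in step $j$. These sets of variables are disjoint for different $j$. The events are hence independent, and each has probability $p(n,\gamma)$. By a union bound, the procedure reaches length $n^2$ with probability at most
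$$
\big((2N+1)^d\,p(n,\gamma)\big)^{n^2}\;\leq\;e^{-n^2}\;.
$$

{\it Step 2: Intermediate configurations.} Enumerate the blocks in $Q_N$. Let $\omega^{\cc,i}$ be equal to $\omega^\cc$ on the first $i$ blocks and to $\omega$ elsewhere. For fixed $\cc$ and $i$ it has the same law as $\omega$. Consider the conditions
\begin{equation}
\label{eq-Moderate}
\Delta\,\|G_{Q_r}\|\,\leq\,e^{n^3}\;,
\qquad
g_\ell(S_b)\,\leq\,e^{n^3}\;,
\qquad r\leq N\;,\;\;|b|<N\;,
\end{equation}
for all $\omega^{\cc,i}$ with $\cc$ of length less than $n^2$. There are at most $\exp(Cn^2\log n)$ such conditions. By \eqref{eq-Wegner} and Markov's inequality, each fails with probability at most $CN^de^{-sn^3}$. Hence all of them hold outside of an event of probability $e^{-n^2}$.

Since $2e^{-n^2}\leq e^{-n}=\exp(-N^\zeta)$, one may now assume that \eqref{eq-Moderate} holds throughout and that the procedure stops at a sequence $\cc$ of length less than $n^2$. All cubes in $\Cc$ are then $\gamma$-good for $\omega^\cc$. It remains to show that $Q_N$ is $(\gamma-\frac1n)$-good for $\omega$.

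\vspace{.1cm}

{\it Step 3: Comparison of solutions.} Let $\psi$ be a solution in $Q_N$ for $\omega$ and set $M(r)=\max_{|b|\leq r}\|\psi\|_{B_b}$. Call $k\in\{0,\ldots,N\}$ marked if $k=0$ or if $k$ differs by at most $1$ from $|b|$ for some overwritten block $B_b$. The marked integers form a union of at most $n^2$ intervals with at most $2n+3$ elements each. Let $(q,r]$ be a maximal interval of unmarked integers. Every overwritten block $B_b\subset Q_r$ then satisfies $Q_1(b)\subset Q_q$.

Restrict $\psi$ to $Q_r$ and put $f=(H_{Q_r}-\mu)\psi$, which is supported in $\partial Q_r$. Let $\psi_i=G_{Q_r}f$ be calculated in the configuration $\omega^{\cc,i}$. Then $\psi_0=\psi$, and the last of these vectors, denoted by $\psi'$, is a solution in $Q_r$ for $\omega^\cc$. One has $\psi_{i-1}=\psi_i$ unless the $i$th block is overwritten and lies in $Q_r$. This happens at most $n^2(2n+1)^d$ times, and in this case Lemma~\ref{lem-Exchange} and \eqref{eq-Moderate} give
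$$
\|\psi_{i-1}-\psi_i\|\;\leq\;2e^{2n^3}\,\|\psi_i\|_{Q_q}\;.
$$
Thus $\|\psi_i-\psi'\|+\|\psi'\|_{Q_q}$ grows at most by a factor $1+2e^{2n^3}$ when such an index $i$ is lowered to $i-1$. Consequently
$$
\|\psi-\psi'\|\,+\,\|\psi'\|_{Q_q}\;\leq\;\exp(Cn^{d+5})\,\|\psi'\|_{Q_q}\;.
$$
Define $M'$ from $\psi'$ as $M$ was defined from $\psi$. Goodness of the cubes in $\Cc$ gives $M'(k)\leq e^{-\gamma n}M'(k+n)$ for $k+n\leq r$, and therefore $\|\psi'\|_{Q_q}\leq(2N+1)^{d/2}e^{-\gamma(r-q-n)}M'(r)$. Combining the two bounds,
$$
\|\psi-\psi'\|\,+\,\|\psi'\|_{Q_q}\;\leq\;\kappa\,M'(r)\;,
\qquad
\kappa\;=\;\exp\big(Cn^{d+5}-\gamma(r-q)\big)\;.
$$
This implies $M(q)\leq\kappa M'(r)$ and $M'(r)\leq M(r)+\kappa M'(r)$. For $\kappa\leq\frac12$ it follows that
\begin{equation}
\label{eq-Annulus}
M(q)\;\leq\;2\kappa\,M(r)\;.
\end{equation}
For $\kappa>\frac12$ the same holds because $M$ is non-decreasing. There are at most $n^2$ intervals $(q,r]$, and their total length is at least $N-n^2(2n+3)$. Chaining the inequalities \eqref{eq-Annulus} shows
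$$
M(0)\;\leq\;\exp\big(Cn^{d+7}-\gamma N\big)\,M(N)\;.
$$
As $Cn^{d+7}\leq N/n$, this completes the proof.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Decay}. Let $\epsilon\leq 1$. By \eqref{eq-OneBlock}, the cube $Q_1(a)$ is $4d$-good if $g_\ell(S_a)\leq\epsilon^{1/2}$ and $\Delta\|G_{Q_1(a)}\|\leq 3^{-d/2}e^{-4d}\epsilon^{-1/2}$. Markov's inequality and \eqref{eq-Wegner} thus give $p(1,4d)\leq C\epsilon^{1/2}$. A cube is $4d$-good if all cubes $Q_1(b)$ in it are, so that
\begin{equation}
\label{eq-Initial}
p(n,4d)\;\leq\;C\,n^d\,\epsilon^{\frac12}\;.
\end{equation}
Choose $n_0\geq\max\{n_*,2\}$ such that $(2n+1)^d\exp(-n^{2\alpha})\leq\delta\exp(-n^\alpha)$ for all $n\geq n_0$. Then choose $\epsilon$ so small that \eqref{eq-Initial} gives the claim for $n<n_0$, as well as $p(n_0,4d)\leq\exp(-n_0^\zeta)$. Set $n_{k+1}=n_k^{d+9}$. As $\sum_kn_k^{-1}\leq 1$, Proposition~\ref{prop-Step} yields $p(n_k,3d)\leq\exp(-n_k^\zeta)$ for all $k$. Finally let $n_k\leq n<n_{k+1}$. If all cubes $Q_{n_k}(b)$ in $Q_n(a)$ are $3d$-good, then $Q_n(a)$ is $d$-good because $n_k\lfloor n/n_k\rfloor\geq n/2$. Since $n_k^\zeta\geq n^{2\alpha}$, a union bound concludes the proof.
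\hfill $\Box$

\vspace{.2cm}

The only probabilistic inputs to Theorem~\ref{theo-Decay} are that the blocks are independent and identically distributed and that \eqref{eq-Wegner} holds for cubes at $z=\mu$, with any constant $\varrho$ and $\Delta=(\varrho\ell^d)^{-1}$. In this generality the threshold cannot be allowed to grow with $\ell$. Indeed, the free Laplacian on $\ZM^2$ at the bottom of its spectrum has $\|G_Q\|\leq C|Q|$, so it satisfies such a bound. The interior estimates for harmonic functions give $\ETh\leq C\ell^{-2}$. Thus $g_\ell$ is bounded, although the constant solution does not decay.

\subsection{Fractional moments of the resolvent}
\label{sec-Moments}

\noindent {\bf Proof} of Theorem~\ref{theo-Thouless}. Take $\epsilon=\epsilon(d,s,1)$ from Theorem~\ref{theo-Decay}. By Jensen's inequality (iii) implies (i).

\vspace{.1cm}

Assume (i). In this part constants may depend on $\ell$, but not on $n$ and $z$. Let $Q=Q_n(a)$ and $\chi_a=\chi_{B_a}$. The range of $G_Q\chi_{\partial Q}$ consists of solutions, so $\|\chi_aG_Q\chi_{\partial Q}\|\leq e^{-dn}\|G_Q\|$ if $Q$ is $d$-good. Theorem~\ref{theo-Decay}, H\"older's inequality and \eqref{eq-Wegner} show that
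$$
b_n(z)\;=\;\EM\,\|\chi_aG^z_Q\chi_{\partial Q}\|^{\frac12}
\qquad\mbox{satisfies}\qquad
b_n(\mu)\;\leq\;C\,n^d\exp(-\tfrac13n^\alpha)\;.
$$
Moreover, $b_n$ is continuous in $z$ because \eqref{eq-Wegner} provides uniform integrability. The remaining argument is the usual one \cite{ASFH,AENSS}. Let $V'$ be obtained by resampling $V$ in $Q^+=Q_{n+1}(a)$, and let $G'^z$ be the corresponding resolvent. For $|b-a|>n+1$ and $z\notin\RM$, two resolvent identities give
$$
\chi_aG^z\chi_b\;=\;-\,\chi_aG^z_Q\chi_{\partial Q}\,H_0\,\chi_{Q^+\setminus Q}\,\big(\one+G^z(V'-V)\big)\,\chi_{Q^+}G'^z\chi_b\;.
$$
Here $V'-V$ is bounded and supported in $Q^+$, and $G'^z$ does not depend on the values of $V$ in $Q^+$. Integrate over these values first, using the Cauchy-Schwarz inequality and the conditional Wegner estimate. For $m(a)=\EM\|\chi_aG^z\chi_b\|^{1/4}$ this leads to
$$
m(a)\;\leq\;C\,n^{2d}\,b_n(z)^{\frac12}\,\max_{|a'-a|\leq n+1}m(a')\;.
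$$
Fix $n$ such that the prefactor is less than $\frac12$ at $z=\mu$, and hence also nearby. As $m$ is uniformly bounded by the Wegner estimate, iteration proves \eqref{eq-AM}.

\vspace{.1cm}

Assume (ii). Now constants are independent of $\ell$. Let $\psi$ be a normalized solution in $S$, extended by $0$. Then $f=(H-\mu)\psi$ has norm at most $C$ and is supported in the set $Y$ of sites within distance $1$ of $\partial S$. For $z=\mu+\imath\eta$ one has $\psi=G^z(f-\imath\eta\psi)$, so that
$$
\|\psi(x)\|\;\leq\;C\sum_{y\in Y}\|G^z(x,y)\|\,+\,\eta\sum_{y\in S}\|G^z(x,y)\|\;.
$$
The r.h.s. does not depend on $\psi$. Applying \eqref{eq-AM} and letting $\eta\downarrow 0$ gives $\EM\sup_\psi\|\psi(x)\|^{1/4}\leq Ce^{-c\ell}$ for $x$ in the two layers at distance $\lfloor\ell/2\rfloor$ and $\lfloor\ell/2\rfloor+1$ from $B_a$. By conservation the current can be evaluated between these layers, whence $\EM(\ETh^{1/4})\leq Ce^{-c\ell}$. As $\ETh\leq 2\|H_0\|$, this implies (iii).
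\hfill $\Box$

\section{Scattering on a finite sample}
\label{sec-Scat}

\subsection{Wires attached to a shell}
\label{sec-Wires}

At a fixed energy, wires attached to the layers $I$ and $O$ enter only through their self-energies. These are operators $\Sigma_I$ on $\Hh_I$ and $\Sigma_O$ on $\Hh_O$ for which $\Gamma_I=-\Im m(\Sigma_I)$ and $\Gamma_O=-\Im m(\Sigma_O)$ are non-negative. The Green matrix of the open sample and its transmission matrix are
$$
\Gg\;=\;(H_S+\Sigma_I+\Sigma_O-\mu)^{-1}\;,
\qquad
\tm\;=\;2\imath\,\Gamma_O^{\frac12}\,\Gg\,\Gamma_I^{\frac12}\;.
$$
Being a block of the unitary scattering matrix, $\tm$ is a contraction. The Landauer conductance is $\Tr(\tm^*\tm)$. An incoming unit vector $v$ produces the wave $\psi=\sqrt2\,\Gg\,\Gamma_I^{1/2}v$, whose dwell time is $\|\psi\|^2$. Waves coming in through $O$ are treated in the same way.

\begin{proposi}
\label{prop-Wires}
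{\rm (i)} A perfectly transmitted wave has dwell time at least $\ETh^{-1}$. If $\ETh>0$ and $\mu\notin\sigma(H_S)$, this value is attained for suitable wires.

\vspace{.1cm}

\noindent {\rm (ii)} For any non-random wires, $\Tr(\tm^*\tm)\leq 2\pi\,g_\ell\,\Dd$ where $\Dd\geq 0$ satisfies $\EM(\Dd)\leq 3^d$.
\end{proposi}

\noindent {\bf Proof.} (i) For a solution $\psi$, split $(H_S-\mu)\psi=f_I+f_O$ according to the two layers, and put $w_I=\langle\psi,f_I\rangle$ and $w_O=\langle\psi,f_O\rangle$. Then $\langle\psi,J\psi\rangle=2\,\Im m(w_O)=-2\,\Im m(w_I)$. For the wave produced by $v$ this equals $\|\tm v\|^2$, which gives the lower bound. Conversely, let $\psi$ realize $\ETh$, say with positive current. Choose
$$
\Sigma_I\;=\;-\,w_I^{-1}f_If_I^*\;,
\qquad
\Sigma_O\;=\;-\,(\overline{w_O})^{-1}f_Of_O^*\;.
$$
These have the required sign. A null vector of $H_S+\Sigma_I+\Sigma_O-\mu$ would be orthogonal to $f_I$ and $f_O$ and thus be a null vector of $H_S-\mu$, so $\Gg$ exists. One finds $\Gg f_I=w_I(2\imath\,\Im m(w_I))^{-1}\psi$. Therefore the wave is a multiple of $\psi$ and $\|\tm\|=1$.

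(ii) As $\theta$ commutes with the self-energies, $\Gg\theta-\theta\Gg=-\imath\,\Gg J\Gg$. Hence $\tm=2\,\Gamma_O^{1/2}\Gg J\Gg\,\Gamma_I^{1/2}$. The ranges of $\Gg\,\Gamma_I^{1/2}$ and $\Gg^*\Gamma_O^{1/2}$ consist of solutions, and both operators have squared Hilbert-Schmidt norm at most $\Tr\,\Im m(\Gg)$. Thus $\Tr(\tm^*\tm)\leq\|\tm\|_1\leq 2\ETh\Tr\,\Im m(\Gg)$. Now set $\Dd=\pi^{-1}\Delta\,\Tr\,\Im m(\Gg)$ and apply Lemma~\ref{lem-Wegner}.
\hfill $\Box$

\subsection{Ideal wires and Cauchy disorder}
\label{sec-Cauchy}

In the Lloyd model \cite{Llo} one need not optimize over the wires. In this section only, the $p_j$ have rank one and $\rho(v)=\pi^{-1}(1+v^2)^{-1}$. Attaching ideal wires to a set of sites then means replacing the potential there by $-\imath$. Let $T_\ell$ be the Landauer conductance of the shell with ideal wires on $I$ and $O$, and set $h=1+\|H_0\|$.

\begin{theo}
\label{theo-Landauer}
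There is an $\epsilon=\epsilon(d)>0$ such that $\mu$ lies in a mobility gap whenever $\EM(T_\ell^{1/4})<\epsilon\,h^{-3/2}$ for one $\ell\geq 2$.
\end{theo}

The proof is an inequality of Simon-Lieb type. It uses the closing of wires with a common random phase, a device that also appears in \cite{OAI}.

\vspace{.2cm}

\noindent {\bf Proof.} By dominated convergence the hypothesis persists if $\mu$ is replaced by a nearby $z$ with $\Im m(z)>0$. Fix such a $z$, the lower half-plane being covered by taking adjoints. Let $G[X]$ be the resolvent at $z$ with ideal wires on a finite set $X$. Then $\|\chi_XG[X]\chi_X\|\leq 1$, and $\Rr=\one+2\imath\chi_XG[X]\chi_X$ is a strict contraction on $\Hh_X$. If the potential is restored on $Y\subset X$, the resolvent identity shows that the corresponding matrix on $Z=X\setminus Y$ is
\begin{equation}
\label{eq-Closing}
\Rr_{ZZ}\,+\,\Rr_{ZY}\,U(\one-\Rr_{YY}U)^{-1}\,\Rr_{YZ}\;,
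\qquad
U\;=\;(V+\imath)(V-\imath)^{-1}\chi_Y\;.
\end{equation}
For Cauchy potentials, $U$ and $uU$ have the same law for every $u\in\SM^1$. Fix a site $y$ and define, for finite $X$ not containing $y$,
$$
\tau(X)\;=\;\EM\,\big\|\chi_XG[X\cup\{y\}]\chi_y\big\|_2^{\frac12}\;\leq\;L^{\frac14}\;.
$$
With $uU$ in place of $U$, the matrix \eqref{eq-Closing} is analytic in $|u|\leq 1$ and equals $\Rr_{ZZ}$ at $u=0$. By subharmonicity, restoring the potential can hence only increase the mean of $\|\cdot\|_2^{1/2}$ of any remaining block. It follows that $\tau(X\cup X')\leq\tau(X)+\tau(X')$.

Now let $X=B_a^+$, let $Y$ consist of the two layers at distance $\ell$ and $\ell+1$ from $B_a$, and let $D=\bigcup_{|b-a|\leq 1}B_b^+$. Suppose $y\notin D$ and abbreviate $G=G[X\cup Y\cup\{y\}]$. Apply the geometric resolvent identity first to the bonds leaving $Q_1(a)$ and then to those between $B_a$ and $I$. All of these bonds join sites carrying wires, between which resolvents are bounded by $1$. This gives
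$$
\|\chi_XG\chi_Y\|_2\,\leq\,h^2\,T_\ell^{\frac12}\;,
\qquad
\|\chi_XG\chi_y\|_2\,\leq\,h^2\,T_\ell^{\frac12}\,\|\chi_YG\chi_y\|_2\;.
$$
Let $\vartheta$ be the indicator function of the complement of $Q_1(a)$ and $\Phi=G[D\cup\{y\}]\chi_y$. Then $G\chi_y=\vartheta\Phi-G[H_0,\vartheta]\Phi$, where the commutator $[H_0,\vartheta]$ is supported in $Y$. Thus $\|\chi_YG\chi_y\|_2\leq h\|\chi_D\Phi\|_2$. Restore the potential on $Y$ by \eqref{eq-Closing} and apply Lemma~\ref{lem-Phase}. As $T_\ell$ and $\Phi$ are independent, one obtains with an absolute constant $C$
$$
\tau(B_a^+)\;\leq\;C\,h^{\frac32}\,\EM(T_\ell^{\frac14})\,\tau(D)\;\leq\;C\,3^d\,\epsilon\,\max_{|b-a|\leq 1}\tau(B_b^+)\;.
$$
For small $\epsilon$, iteration shows that $\tau(B_a^+)$ decays exponentially in $\dist(B_a,y)$. Finally,
$$
\chi_XG^z\chi_y\;=\;\big(\one-\chi_XG[\{y\}]\chi_X(V+\imath)\big)\,\chi_XG[X\cup\{y\}]\chi_y\,\big(\one-(V+\imath)\chi_yG^z\chi_y\big)\;.
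$$
By Lemma~\ref{lem-Wegner} the two outer factors have moments of order $\frac14$ that are bounded uniformly in $y$ and $z$. H\"older's inequality gives exponential decay of the moment of order $\frac1{10}$, and hence \eqref{eq-AM}.
\hfill $\Box$

\subsection{Stability of the index}
\label{sec-Index}

From now on $d$ is even and the model is again that of Section~\ref{sec-Model}. Let $F$ be the phase of the Dirac operator centered at a point of $\RM^d\setminus\ZM^d$. It acts by multiplication with unitary matrices $F(x)$ on an auxiliary finite-dimensional fiber, and $\|F(x)-F(x+v)\|\leq C|v|(1+|x|)^{-1}$. For a projection $P$ with $\|P-FPF^*\|_{d+1}<\infty$ set
$$
\Ind(P)\;=\;\Tr\big((P-FPF^*)^{d+1}\big)\;.
$$
Up to a sign this is the Fredholm index of $PFP$ \cite{ASS}. It is therefore an integer, and it does not change if $P$ is translated, because translating $F$ is a compact perturbation. The index theorem (\cite{BES,PLB} and Chapter~6 of \cite{PS}) states that, for the appropriate orientation of $F$, one has $\Ind(P)=\Ch_d(P)$ almost surely for every ergodic covariant projection whose averaged matrix elements $\EM\|P(0,v)\|$ decay exponentially.

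\begin{lemma}
\label{lem-Index}
Let $P_k$ and $P$ be random projections such that $P_k(x,y)\to P(x,y)$ in probability for all $x,y$. If $\sup_{k,x}\EM\|P_k(x,x+v)\|$ decays faster than any power of $|v|$, then $\PM\big(\Ind(P_k)\neq\Ind(P)\big)\to 0$.
\end{lemma}

\noindent {\bf Proof.} Decomposing an operator $A$ with $\|A\|\leq 2$ into weighted shifts and using Jensen's inequality gives
$$
\EM\,\|A-FAF^*\|_{d+1}\;\leq\;C\sum_v|v|\,\Big(\sum_x\frac{\EM\|A(x,x+v)\|}{(1+|x|)^{d+1}}\Big)^{\frac1{d+1}}\;.
$$
This is finite for $A=P_k$ and $A=P$. For $A=P_k-P$ it tends to $0$ by dominated convergence. Hence the integers $\Ind(P_k)$ converge to $\Ind(P)$ in probability.
\hfill $\Box$

\vspace{.2cm}

If $\dist(\mu,\sigma(H))\geq\eta$ with $0<\eta\leq 1$, the Combes-Thomas estimate provides the decay
\begin{equation}
\label{eq-CT}
\|P(x,y)\|\;\leq\;C\,\eta^{-1}\,e^{-c\,\eta\,|x-y|}\;.
\end{equation}
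Call a configuration {\it $m$-regular} if all cubes $Q_m(a)$, $a\in\ZM^d$, are $d$-good and $t=\sup_a\|G_{Q_m(a)}\|$ is finite.

\begin{lemma}
\label{lem-Regular}
Let $m\geq 1$.

\vspace{.1cm}

\noindent {\rm (i)} For an $m$-regular configuration, $\dist(\mu,\sigma(H))\geq\big(4t(2m+1)^{d/2}\big)^{-1}$.

\vspace{.1cm}

\noindent {\rm (ii)} Let $k\geq 2m+1$. Suppose that two $m$-regular configurations of period $k\ell$ differ only on the blocks $B_b$ with $b$ in one class modulo $k\ZM^d$. Then their Fermi projections have the same index.
\end{lemma}

\noindent {\bf Proof.} (i) Let $\psi\in\Hh_{\ZM^d}$, $f=(H-\mu)\psi$ and $Q=Q_m(a)$. Then $\chi_Q\psi-G_Q\chi_Qf$ is a solution in $Q$, so $\|\psi\|_{B_a}\leq e^{-dm}\|\psi\|_Q+2t\|f\|_Q$. Taking the square sum over $a$ shows
$$
\|\psi\|\;\leq\;(2m+1)^{\frac d2}\big(e^{-dm}\|\psi\|+2t\|f\|\big)\;.
$$
The claim follows as $(2m+1)^{d/2}e^{-dm}\leq\frac12$ for $d\geq 2$.

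(ii) Form the configuration which agrees with the first one on the blocks with $b_1\leq 0$ and with the second one on the other blocks. A cube $Q_m(a)$ contains at most one block of the exceptional class, so on it the new configuration coincides with one of the two given ones. The new configuration is therefore $m$-regular and has a gap by (i). Its translates by multiples of $k\ell$ in the first direction all have the same gap and the same index. In the two directions they converge pointwise to the two given configurations, so the Fermi projections converge strongly. Now \eqref{eq-CT} and Lemma~\ref{lem-Index} apply.
\hfill $\Box$

\subsection{Chern number of the periodized sample}
\label{sec-Periodic}

\noindent {\bf Proof} of Theorem~\ref{theo-Invariant}. Let $\epsilon$ be so small that Theorem~\ref{theo-Thouless} applies and that Theorem~\ref{theo-Decay} holds with a constant $\delta'$ to be fixed below. For $n\geq 3$ set $m=\lfloor(n-1)/2\rfloor$, so that $m\geq n/4$. Let $\omega^{[n]}$ have period $n\ell$ and agree with $\omega$ on a cube of $n^d$ blocks containing $Q_m(0)$. Write $\nu_n=\Ind(P^{[n]})$ whenever $\mu\notin\sigma(H^{[n]})$. By the index theorem, applied to the finite orbit of $\omega^{[n]}$, one has $\nu_n=\Ch_d(P^{[n]})$.

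\vspace{.1cm}

The first step is to double the period. Take $\omega^{[n]}$ and an independent sample of $\omega^{[2n]}$. Both have period $2n\ell$. Pass from the former to the latter by replacing the $(2n)^d$ classes of blocks one after the other. The blocks of a cube $Q_m(a)$ are pairwise inequivalent modulo $n$. On this cube each intermediate configuration therefore has the original product law. Hence all of them are $m$-regular, except on an event of probability at most $2(2n)^{2d}p(m,d)$. Outside of this event Lemma~\ref{lem-Regular} shows that $\nu_n$ and $\nu_{2n}$ are defined and equal. Now take independent samples for all periods $n_j=2^jn$. Then all $\nu_{n_j}$ are defined and equal to $\nu_n$, except with probability
\begin{equation}
\label{eq-Doubling}
\sum_{j\geq 0}2\,(2n_j)^{2d}\,\delta'\exp\big(-(n_j/4)^\alpha\big)\;\leq\;C_d\,\delta'\exp(-n^{\alpha/2})\;,
\end{equation}
with $C_d$ depending only on $d$. Set $\beta=\alpha/2$ and $\delta'=\delta/C_d$. For the first claim it is now enough to show that $\PM(\nu_n=\Ch_d(P))\to 1$ as $n\to\infty$. No rate is needed, so from here on constants may depend on the model and on $\ell$.

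\vspace{.1cm}

Let $\Omega_n$ be the event $\dist(\mu,\sigma(H^{[n]}))\geq n^{-5d}$. By Theorem~\ref{theo-Decay} and \eqref{eq-Wegner}, with probability tending to $1$ the configuration $\omega^{[n]}$ is $m$-regular with $t\leq n^{3d}$. Thus $\PM(\Omega_n)\to 1$ by Lemma~\ref{lem-Regular}(i). Let $P_n$ be equal to $P^{[n]}$ on $\Omega_n$ and to $0$ elsewhere. Almost surely $\mu$ is not an eigenvalue of $H$, so on $\Omega_n$
$$
P^{[n]}-P\;=\;\frac1{2\pi}\int_\RM d\eta\;G^{\mu+\imath\eta}\,(V^{[n]}-V)\,(H^{[n]}-\mu-\imath\eta)^{-1}\;.
$$
The last factor is bounded by $\min\{n^{5d},|\eta|^{-1}\}$, and $V^{[n]}-V$ vanishes on $Q_m(0)$. Moreover, $\EM\|G^{\mu+\imath\eta}(x,y)\|\leq C|\eta|^{-3/4}e^{-c|x-y|}$, by \eqref{eq-AM} for small $|\eta|$ and by the Combes-Thomas estimate otherwise. For each fixed $x$ and uniformly in $y$ it follows that
$$
\EM\big(1_{\Omega_n}\|P^{[n]}(x,y)-P(x,y)\|\big)\;\leq\;C_x\,e^{-cn}\;.
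$$
In particular, $P_n(x,y)\to P(x,y)$ in probability. With \eqref{eq-PDecay} one also obtains $\EM\|P_n(0,v)\|\leq C(e^{-c|v|}+e^{-cn})$. Use this bound for $|v|\leq n^{6d}$, and \eqref{eq-CT} with $\eta=n^{-5d}$ for larger $|v|$. As the law of $\omega^{[n]}$ and the event $\Omega_n$ are invariant under all lattice translations, the outcome is
$$
\sup_{n,x}\;\EM\,\|P_n(x,x+v)\|\;\leq\;C\exp\big(-c\,|v|^{\frac1{6d}}\big)\;.
$$
Lemma~\ref{lem-Index} and the index theorem now give $\PM(\nu_n=\Ch_d(P))\to 1$. Together with \eqref{eq-Doubling} this proves the first claim.

\vspace{.1cm}

For the second claim one invokes Theorem~2 of \cite{ST} in its periodic case. It applies to a nearest neighbor Hamiltonian that is periodic along the boundary, has invertible hopping in the $d$th direction and has a spectral gap at $\mu$. It states that the strong invariant is then minus the odd Chern number of the reflection matrix at $\mu+\imath\eta$, for all sufficiently small $\eta>0$. On the event just constructed, $H^{[n]}$ meets these hypotheses.
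\hfill $\Box$

\appendix

\section{Averages of resolvents}
\label{app-Average}

The first lemma is Wegner's estimate \cite{Weg} for a dissipative background. It does not need $\rho$ to have compact support. By the Schur complement formula it applies to $\chi_DG^z\chi_D$ for $\Im m(z)>0$, once the potential outside of $D$ is fixed.

\begin{lemma}
\label{lem-Wegner}
Let $D$ be finite and let $A$ be a non-random operator on $\Hh_D$ with $\Im m(A)\leq 0$. Then $V+A$ is almost surely invertible and
$$
\EM\,\Tr\,\Im m\big((V+A)^{-1}\big)\;\leq\;\pi\varrho\,|D|\;,
\qquad
\PM\big(\|(V+A)^{-1}\|>t\big)\;\leq\;\frac{4\pi\varrho\,|D|}{t}\;.
$$
\end{lemma}

\noindent {\bf Proof.} Let $K=(V+A-\imath\eta)^{-1}$ with $\eta>0$. The compression of $K$ to the range of $p_j$ at the site $x$ has the form $(\omega_{x,j}+A')^{-1}$, where $A'$ does not depend on $\omega_{x,j}$ and $\Im m(A')<0$. The trace of its imaginary part is positive and has Lebesgue integral $\pi\,\Tr(p_j)$ over $\omega_{x,j}$. Hence $\EM\,\Tr\,\Im m(K)\leq\pi\varrho|D|$. If $\|(V+A)\psi\|\leq\eta$ for a unit vector $\psi$, then $\|K\|\geq(2\eta)^{-1}$, and so $\Tr\,\Im m(K)\geq\eta\|K\|^2\geq(4\eta)^{-1}$. Markov's inequality with $\eta=t^{-1}$ gives the invertibility and the second bound. The first one follows from Fatou's lemma as $\eta\downarrow 0$.
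\hfill $\Box$

\vspace{.2cm}

The second lemma is a version on the disc of Lemma~3.1 in \cite{AENSS}, see also \cite{OAI}.

\begin{lemma}
\label{lem-Phase}
Let $du$ be the normalized measure on $\SM^1$. There is an absolute constant $C$ such that for all matrices $X$, $Y$ and $K$ with $\|K\|<1$,
$$
\int_{\SM^1}du\;\|X(\one-uK)^{-1}Y\|_2^{\frac12}\;\leq\;C\,\|X\|_2^{\frac12}\,\|Y\|_2^{\frac12}\;.
$$
\end{lemma}

\noindent {\bf Proof.} For $v\neq 0$ the analytic function $\phi(u)=\langle v,(\one-uK)^{-1}v\rangle$ has positive real part. Thus $|\phi|^{1/2}\leq\sqrt2\,\Re e(\phi^{1/2})$, and the mean value property gives $\int du\,|\phi|^{1/2}\leq\sqrt2\,\|v\|$. By polarization and homogeneity, $\int du\,|\langle v,(\one-uK)^{-1}w\rangle|^{1/2}\leq C\|v\|^{1/2}\|w\|^{1/2}$. Insert $v=X^*\xi$ and $w=Y\xi'$ with independent standard Gaussian vectors $\xi$ and $\xi'$, and take the expectation. The claim follows because the moments of a Gaussian bilinear form are comparable, so that $\|M\|_2^{1/2}\leq C\,\EM|\langle\xi,M\xi'\rangle|^{1/2}$ for every matrix $M$.
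\hfill $\Box$

\end{document}
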